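\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\m}{\mathrm{mod}}

\begin{document}

\title{Vertical limits via conjugate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hakobyan and \v Sari\'c on moduli in
vertically compressed graph domains, and deduce their description of the limits
of the associated Teichm\"uller geodesics in Thurston's boundary. The proof
uses neither the shape nor the area of the domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\neq\mathbb{C}$ be a simply connected plane domain. We regard the unit
disk as the hyperbolic plane $\mathbb{H}$, and use a Riemann map to identify
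the prime ends of $D$ with the points of the circle $\mathbb{S}^1$. For
$\eps>0$ the \emph{Teichm\"uller map}
$$T_{\eps}(x,y)=(x,\eps y)$$
carries $D$ onto a domain $D_{\eps}$. Being quasiconformal, it extends to a
homeomorphism of the prime end compactifications. For a domain under a graph,
the following statement is Theorem 1.1 of Hakobyan and \v Sari\'c \cite{HS1}.
We prove (cf. \S 4)

\begin{theorem}\label{thm:modulus}
Let $D\neq\mathbb{C}$ be any simply connected domain, and let $a,b,c,d$ be
distinct prime ends in counterclockwise order. Let $\G$ be the family of curves
in $D$ connecting $(a,b)$ to $(c,d)$, let $\G^{\eps}=T_{\eps}(\G)$, and let
$\G_v$ consist of the vertical segments in $\G$. Then the conformal moduli
satisfy
$$\lim_{\eps\to0}\eps\cdot\m(\G^{\eps})=\m(\G_v).$$
\end{theorem}

The motivation comes from Teichm\"uller theory. For a closed surface, Masur
\cite{Mas} proved that a Teichm\"uller ray with uniquely ergodic vertical
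foliation converges in Thurston's boundary, and Lenzhen \cite{Len} found a ray
that does not converge. In our setting, the boundary values of $T_\eps$ define
a point $h_{\eps}$ of the universal Teichm\"uller space $T(\mathbb{H})$. If $D$
has finite area, then $\eps\mapsto h_\eps$ is the Teichm\"uller geodesic of the
integrable quadratic differential whose natural parameter is the conformal map
$\mathbb{H}\to D$. We recover Theorem 1.2 of \cite{HS1} (cf. \S 5; the notation
is explained in \S 2).

\begin{theorem}\label{thm:teichmuller}
Let $\varphi$ be a holomorphic quadratic differential without zeros whose
natural parameter maps $\mathbb{H}$ conformally onto a domain
$$D=\{(x,y): x\in I,\ g(x)<y<f(x)\},$$
where $g<f$ on the interval $I$. Assume that $\varphi$ is integrable, or only
that $f-g$ is finite almost everywhere. Replacing the vertical leaves by the
geodesics with the same endpoints turns the transverse measure
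$$\frac{dx}{f(x)-g(x)}$$
into a nonzero bounded measured lamination $\lambda$, and
$\frac{\eps}{\pi}h_{\eps}^*(\mathcal{L})\to\lambda$ in the weak* topology as
$\eps\to0$. Thus $h_\eps$ converges to the projective class of $\lambda$ in
Thurston's boundary.
\end{theorem}

The argument in \cite{HS1} splits $\G$ according to the horizontal width of its
curves and discards the wide curves by an area estimate. It bounds the modulus
of the narrow ones by Riemann sums when the graph is continuous, and reaches
general graphs by approximation and a study of their prime ends. It is written
out for finite area, with one arc on the bottom of $D$ and the other on the
top. In \cite{HS2} the same authors treat all integrable differentials,
including those with zeros, which we do not consider. There the splitting is
combined with exhaustions and with Keith's semicontinuity theorem for the
modulus \cite{Kei}. Related asymptotics for stretched ring domains are due to
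Dautova, Nasyrov and Nguyen \cite{DN,NN}.

We do not split $\G$ or approximate $D$. We map $D_\eps$ onto a rectangle and
follow the coordinate that is constant on the two \emph{complementary} arcs
$[d,a]$ and $[b,c]$. After rescaling, it has a limit which is constant on
vertical segments, and the Cauchy--Schwarz inequality finishes the proof. All
domains and all positions of $a,b,c,d$ are handled at once. The ingredients are
classical. Lemma \ref{lem:identities} is an instance of the length--area method
of Gr\"otzsch and Ahlfors (cf. \cite{Ahl}), and taking weak limits under an
anisotropic energy bound is standard for singular perturbations of elliptic
equations (cf. Chipot and Guesmia \cite{CG}). The idea of passing from moduli
to Thurston's boundary through the Liouville measure is taken from \cite{HS1},
but no result of \cite{HS1,HS2} is used.

\section{Geodesic currents and Thurston's boundary}

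This section is needed only for Theorem \ref{thm:teichmuller}. The space
$T(\mathbb{H})$ is the set of quasisymmetric homeomorphisms of $\mathbb{S}^1$,
normalized to fix three given points. A \emph{geodesic current} is a Radon
measure on the space of unoriented geodesics of $\mathbb{H}$. For distinct
points $a,b,c,d$ in counterclockwise order, the \emph{box}
$B=(a,b)\times(c,d)$ is the set of geodesics with one endpoint in each of the
two arcs. The \emph{Liouville measure} is the M\"obius invariant current with
$$\mathcal{L}(B)=\log\frac{(a-c)(b-d)}{(a-d)(b-c)}.$$
A current is \emph{bounded} if it is uniformly bounded on the boxes with
$\mathcal{L}(B)=\log2$. It is a \emph{measured lamination} if no two geodesics
of its support cross.

Following Bonahon \cite{Bon} and \v Sari\'c \cite{Sa}, one represents
$h\in T(\mathbb{H})$ by the pull-back $h^*(\mathcal{L})$. Thurston's boundary
then consists of the projective classes of nonzero bounded measured
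laminations. As in \cite{HS1}, convergence of $h_\eps$ to the class of
$\lambda$ means that positive multiples of $h_\eps^*(\mathcal{L})$ tend to
$\lambda$ in the weak* topology.

\section{The moduli of quadrilaterals}

\subsection{Classical facts}
A Borel function $\rho\geq0$ is \emph{admissible} for a family of locally
rectifiable curves if $\int_\g\rho\,|dz|\geq1$ for each curve $\g$ of the
family. The \emph{modulus} of the family is the infimum of $\iint\rho^2\,dxdy$
over admissible $\rho$. A curve in $D$ \emph{connects} two arcs of prime ends
if one of its ends converges to a point of the first arc and the other to a
point of the second.

Let $D,a,b,c,d,\G$ be as in Theorem \ref{thm:modulus}. There is a conformal map
of $D$ onto the rectangle $(0,M)\times(0,1)$, where $M=\m(\G)$, which extends
to a homeomorphism of the prime end compactification onto the closed rectangle
and sends $a,b,c,d$ to $0,M,M+i,i$ (cf. \cite[Ch.~I]{LV}, \cite[Ch.~2]{Pom}).

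In \S 5 we will also use the value of $M$. It equals $\frac2\pi\mu(r)$, where
$r^{-2}$ is the cross-ratio $e^{\mathcal{L}(B)}$ of $B=(a,b)\times(c,d)$, and
the Gr\"otzsch function $\mu$ satisfies $\log\frac1r<\mu(r)<\log\frac4r$ for
$0<r<1$ (cf. \cite[Ch.~II]{LV}). In other words,
\begin{equation}\label{eq:liouville}
\mathcal{L}(B)<\pi\,\m(\G)<\mathcal{L}(B)+\log16 .
\end{equation}

\subsection{Two identities for the rescaled modulus}
Put $m_\eps=\eps\cdot\m(\G^\eps)$. Let $U+iV$ be the above map onto a rectangle
for the domain $D_\eps$ and the images of $a,b,c,d$, and define
$$u_\eps=\eps\,U\circ T_\eps,\qquad v_\eps=V\circ T_\eps .$$
Then $\Phi_\eps=u_\eps+iv_\eps$ is a diffeomorphism of $D$ onto
$(0,m_\eps)\times(0,1)$. It extends continuously to the prime ends, with
\begin{equation}\label{eq:boundary}
\begin{aligned}
u_\eps&=0\ \text{ on }[d,a], &\qquad u_\eps&=m_\eps\ \text{ on }[b,c],\\
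v_\eps&=0\ \text{ on }[a,b], &\qquad v_\eps&=1\ \text{ on }[c,d].
\end{aligned}
\end{equation}
The Cauchy--Riemann equations for $U+iV$ read
\begin{equation}\label{eq:CR}
\partial_xu_\eps=\partial_yv_\eps,\qquad
\partial_yu_\eps=-\eps^2\,\partial_xv_\eps .
\end{equation}
We write $v=v_1$ and denote the norm of $L^2(D)$ by $\|\cdot\|$. The map
$\Phi_1$ is conformal, so $|\nabla v|=|\Phi_1'|$ and $\|\nabla v\|^2=m_1$.

\begin{lemma}\label{lem:identities}
For $0<\eps\leq1$ we have
\begin{align}
m_\eps&=\|\partial_xu_\eps\|^2+\eps^{-2}\|\partial_yu_\eps\|^2,
\label{eq:area}\\
m_\eps&=\iint_D(\partial_xu_\eps\,\partial_yv-\partial_yu_\eps\,\partial_xv)
\,dxdy .\label{eq:mixed}
\end{align}
In particular, $\|\nabla u_\eps\|^2\leq m_\eps\leq m_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:CR}, the right side of \eqref{eq:area} is the integral of the
Jacobian of $\Phi_\eps$, which is the area $m_\eps$ of the image. The integrand
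in \eqref{eq:mixed} is therefore integrable. In the coordinates $s+it=\Phi_1$
we have $v=t$, so the integral becomes
$\int_0^1\int_0^{m_1}\partial_s(u_\eps\circ\Phi_1^{-1})\,ds\,dt$. This is
$m_\eps$ by \eqref{eq:boundary}. Finally, \eqref{eq:area} gives
$\|\nabla u_\eps\|^2\leq m_\eps$, and then \eqref{eq:mixed} gives
$m_\eps\leq\|\nabla u_\eps\|\,\|\nabla v\|\leq\sqrt{m_\eps m_1}$.
\end{proof}

\section{The vertical limit of a simply connected domain}

A \emph{leaf over $x$} is a component of $D\cap(\{x\}\times\mathbb{R})$. Thus
$\G_v$ is the set of leaves that belong to $\G$. We need two textbook facts
about Sobolev functions (cf. \cite[Ch.~4]{EG}).
\begin{itemize}
\item[(A)] A uniformly bounded sequence of smooth functions on $D$ whose
gradients are bounded in $L^2(D)$ has a subsequence converging almost
everywhere to some $u\in W^{1,2}_{loc}(D)$, with the gradients converging to
$\nabla u$ weakly in $L^2(D)$. (This is Rellich's theorem on disks in $D$,
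together with weak compactness in $L^2$.)
\item[(B)] If $u\in W^{1,2}_{loc}(D)$ and $\partial_yu=0$, then, after a change
on a null set, $u$ is locally an absolutely continuous function of $x$ alone.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
Along a leaf of $\G_v$ the function $v_\eps$ runs between $0$ and $1$. Hence
$|\partial_yv_\eps|=|\partial_xu_\eps|$ is admissible for $\G_v$, and
\eqref{eq:area} gives $\m(\G_v)\leq m_\eps$. Let
$m=\limsup_{\eps\to0}m_\eps\leq m_1$, and let $\rho\in L^2(D)$ be admissible
for $\G_v$. It remains to show that $m\leq\|\rho\|^2$.

Choose $\eps_n\leq2^{-n}$ with $m_{\eps_n}\to m$. By Lemma
\ref{lem:identities} we may assume that $u_{\eps_n}$ converges as in (A) to a
function $u$. Passing to the limit in $0\leq u_{\eps_n}\leq m_{\eps_n}$,
\eqref{eq:area} and \eqref{eq:mixed}, we get
\begin{equation}\label{eq:limit}
0\leq u\leq m,\qquad \partial_yu=0,\qquad \|\partial_xu\|^2\leq m,\qquad
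m=\iint_D\partial_xu\,\partial_yv\,dxdy .
\end{equation}
By (B), we may take $u$ to be locally an absolutely continuous function of $x$.
So, for almost every $x$, on each leaf $\g$ over $x$ the derivative
$\partial_xu$ exists, and both $u$ and $\partial_xu$ are constant. By Fubini's
theorem, after discarding another null set of $x$, we also have
$u_{\eps_n}\to u$ almost everywhere on $\g$ and
\begin{equation}\label{eq:finite}
\int_\g\Big((\partial_xu)^2+|\Phi_1'|^2+\sum_n(\partial_yu_{\eps_n})^2\Big)dy
<\infty .
\end{equation}
Here we used that $\|\partial_yu_{\eps_n}\|^2\leq4^{-n}m_1$ by \eqref{eq:area}.
We claim that every such leaf satisfies
\begin{equation}\label{eq:leaf}
\int_\g\partial_xu\,\partial_yv\,dy\leq\int_\g|\partial_xu|\,\rho\,dy .
\end{equation}

We may assume that the constant $\partial_xu|_\g$ is not zero. Then $u$ has no
extremum at points of $\g$, so $0<u|_\g<m$, and $\g$ has finite length by
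\eqref{eq:finite}. Now \eqref{eq:finite} and the Cauchy--Schwarz inequality
have two consequences. First, $\Phi_1(\g)$ has finite length, so each end of
$\g$ converges to a prime end. Second,
$\int_\g|\partial_yu_{\eps_n}|\,dy\to0$, so $u_{\eps_n}\to u|_\g$ uniformly on
$\g$. For large $n$, the values of $u_{\eps_n}$ on $\g$ are therefore bounded
away from $0$ and from $m_{\eps_n}$. By \eqref{eq:boundary}, both ends of $\g$
lie in $(a,b)\cup(c,d)$. If they lie in the same arc, then
$\int_\g\partial_yv\,dy=0$. If not, then $\g\in\G_v$ and
$|\int_\g\partial_yv\,dy|=1\leq\int_\g\rho\,dy$. Since $\partial_xu$ is
constant on $\g$, this proves \eqref{eq:leaf}.

Sum \eqref{eq:leaf} over the leaves over $x$ and integrate in $x$. By
\eqref{eq:limit},
$$m\leq\iint_D|\partial_xu|\,\rho\,dxdy\leq\sqrt m\,\|\rho\|,$$
and so $m\leq\|\rho\|^2$.
\end{proof}

\begin{remark}
Admissibility of $\rho$ was used only on bounded leaves with ends in the open
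arcs, while $|\partial_yv_\eps|$ is admissible for all leaves that accumulate
at both closed arcs. Hence it does not matter whether the arcs are taken open
or closed, or whether unbounded leaves are counted as vertical segments.
\end{remark}

\section{The domains between two graphs}

\begin{proof}[Proof of Theorem \ref{thm:teichmuller}]
Over each $x\in I$ there is one leaf $\g_x$, of length $\ell(x)=f(x)-g(x)$.
The functions $f$ and $g$ are semicontinuous because $D$ is open. Thus
$I_0=\{x\in I:\ell(x)<\infty\}$ is a Borel set, of full measure by assumption.

A curve in $D$ that ends at a point of $\partial D$ converges to a prime end,
and curves ending at distinct points converge to distinct prime ends
\cite[Proposition 2.14]{Pom}. So each $\g_x$ with $x\in I_0$ has two distinct
endpoints on $\mathbb{S}^1$, and no two of these leaves share an endpoint. The
endpoints are Borel functions of $x$, being the limits of the images in
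$\mathbb{H}$ of $(x,g(x)+\ell(x)/k)$ and $(x,f(x)-\ell(x)/k)$ as $k\to\infty$.
Let $\lambda$ be the push-forward of $dx/\ell(x)$ under the injective map that
sends $x\in I_0$ to the geodesic with the same endpoints as $\g_x$. Clearly
$\lambda\neq0$. The leaves are disjoint, so neither these geodesics nor their
limits cross.

Fix a box $B=(a,b)\times(c,d)$, with its families $\G$ and $\G_v$, and let
$E=\{x\in I_0:\g_x\in\G_v\}$. If $\rho$ is admissible for $\G_v$, then
$\int_{\g_x}\rho^2dy\geq1/\ell(x)$ for $x\in E$ by the Cauchy--Schwarz
inequality, so $\|\rho\|^2\geq\int_Edx/\ell(x)$. Equality holds for the
admissible function equal to $1/\ell(x)$ over $E$, to $1$ over the null set
$I\setminus I_0$, and to $0$ elsewhere. Therefore
$$\lambda(B)=\int_E\frac{dx}{\ell(x)}=\m(\G_v).$$
Since $\G_v\subset\G$, inequality \eqref{eq:liouville} gives
$\pi\lambda(B)<\mathcal{L}(B)+\log16$. Hence $\lambda$ is a bounded measured
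lamination. Applying \eqref{eq:liouville} to $D_\eps$ and using Theorem
\ref{thm:modulus}, we obtain
$$\frac{\eps}{\pi}\,h_\eps^*(\mathcal{L})(B)=\eps\cdot\m(\G^\eps)+O(\eps)
\longrightarrow\m(\G_v)=\lambda(B).$$

The geodesics with a given endpoint form a null set for $\lambda$ and for each
$h_\eps^*(\mathcal{L})$, so the same convergence holds for half-open boxes. A
compactly supported continuous function on the space of geodesics is a uniform
limit of linear combinations of indicators of half-open boxes, all contained in
a fixed finite union of boxes. The weak* convergence follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahl} L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric
function theory}, McGraw-Hill, New York, 1973.

\bibitem{Bon} F. Bonahon, \emph{The geometry of Teichm\"uller space via
geodesic currents}, Invent. Math. 92 (1988), 139--162.

\bibitem{CG} M. Chipot and S. Guesmia, \emph{On the asymptotic behavior of
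elliptic, anisotropic singular perturbations problems}, Commun. Pure Appl.
Anal. 8 (2009), 179--193.

\bibitem{DN} D.~N. Dautova and S.~R. Nasyrov, \emph{Asymptotics of the modules
of mirror symmetric doubly connected domains under stretching}, Math. Notes 103
(2018), 537--549.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, Boca Raton, 1992.

\bibitem{HS1} H. Hakobyan and D. \v Sari\'c, \emph{Vertical limits of graph
domains}, Proc. Amer. Math. Soc. 144 (2016), 1223--1234; arXiv:1409.5513.

\bibitem{HS2} H. Hakobyan and D. \v Sari\'c, \emph{Limits of Teichm\"uller
geodesics in the universal Teichm\"uller space}, Proc. Lond. Math. Soc. 116
(2018); arXiv:1505.06695.

\bibitem{Kei} S. Keith, \emph{Modulus and the Poincar\'e inequality on metric
measure spaces}, Math. Z. 245 (2003), 255--292.

\bibitem{LV} O. Lehto and K.~I. Virtanen, \emph{Quasiconformal mappings in the
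plane}, second edition, Springer, New York, 1973.

\bibitem{Len} A. Lenzhen, \emph{Teichm\"uller geodesics that do not have a
limit in $\mathcal{PMF}$}, Geom. Topol. 12 (2008), 177--197.

\bibitem{Mas} H. Masur, \emph{Two boundaries of Teichm\"uller space}, Duke
Math. J. 49 (1982), 183--190.

\bibitem{NN} G.~V. Nguyen and S.~R. Nasyrov, \emph{Asymptotics of the conformal
modulus of a nonsymmetric unbounded doubly-connected domain under stretching},
arXiv:2208.04603.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps},
Springer, Berlin, 1992.

\bibitem{Sa} D. \v Sari\'c, \emph{Geodesic currents and Teichm\"uller space},
Topology 44 (2005), 99--130.

\end{thebibliography}

\end{document}
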